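\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\hfill $\square$ \bigskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title{A characterization of the $k$-restricted edge connectivity of direct products of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The $k$-restricted edge connectivity $\lambda_k$ of a graph is the size of a smallest edge-cut that leaves no component with fewer than $k$ vertices. \v Spacapan determined $\lambda_1$ for the direct product $G\times H$. We introduce a function $\beta$, which does not depend on $k$, and prove that
$$\lambda_k(G\times H)=\min\{\xi_k(G\times H),\beta(G,H)\}$$
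for every $k$ and every connected product whose factors have minimum degree at least $10^4k$. Here $\xi_k$ is the least number of edges leaving a connected set of $k$ vertices. The degree condition is best possible up to the constant, and under it we describe all minimum cuts. With no degree condition, we determine $\lambda_2$ for the product of two regular graphs.
\end{abstract}

\section{Introduction}

By a theorem of Weichsel \cite{we}, the direct product of two nontrivial connected graphs has two components if both are bipartite, and is connected otherwise. Bre\v sar and \v Spacapan \cite{bs} bounded its edge connectivity. \v Spacapan \cite{sp} then found the exact value and the structure of the minimum edge-cuts: some minimum edge-cut isolates a vertex, or is the preimage of an edge-cut of a factor or of the bipartite double cover of a factor.

This result gives no information on cuts larger than the minimum degree. These are measured by the {\em $k$-restricted edge connectivity} $\lambda_k$, see \cite{eh,ff}. It is the minimum size of a {\em $k$-restricted edge-cut}, that is, an edge-cut whose deletion leaves only components with at least $k$ vertices. If there is no such cut, then $\lambda_k=\infty$. For $k\geq2$, the formulas for direct products known to us all prescribe one of the factors. The value $\lambda_2(G\times K_n)$ was found in \cite{bk,mwz}. Guo, Hu, Yang and Zhao found $\lambda_2(G\times C_n)$ for odd $n>\Delta(G)$, see the account in \cite{wt}. Wang and Tian \cite{wt} found $\lambda_3$ for the product of a regular graph with an odd cycle or a complete graph. In this article we treat every $k$, and neither factor is prescribed. The answer involves cuts that are not needed in any of these results.

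We need some notation. Throughout, $G$ and $H$ are nontrivial connected simple graphs, not both bipartite, and $\Gamma=G\times H$. Thus $(x,y)$ and $(x',y')$ are adjacent in $\Gamma$ if $xx'\in E(G)$ and $yy'\in E(H)$, and we say that this edge lies {\em over} $xx'$ and over $yy'$. For a vertex set $A$ of a graph, $\partial A$ is the number of edges with exactly one end in $A$, and $\deg_A(v)=|N(v)\cap A|$. A {\em connected $k$-set} is a set of $k$ vertices inducing a connected subgraph, and $\xi_k$ is the minimum of $\partial A$ over such sets. Following Gerber and Kobler \cite{gk}, we call $A$ {\em satisfactory} if every vertex of the graph has at least half of its neighbors on its own side of the partition into $A$ and its complement. We allow a side to be empty.

Let $\wt G=G\times K_2$, where $V(K_2)=\{1,2\}$. For $S\subseteq V(\wt G)$ let $S_i=\{x\,|\,(x,i)\in S\}$. For $S\subseteq V(\wt G)$ and $T\subseteq V(\wt H)$ let
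$$S*T=(S_1\times T_1)\cup(S_2\times T_2)\,.$$
A {\em box} is a set $B=S*T\neq V(\Gamma)$, where $S$ and $T$ are nonempty and satisfactory, and one of the following holds:
\begin{quote}
{\em type 1:} $S_1=S_2$ and $T_1=T_2$;\\
{\em type 2:} $S_1\cap S_2=\emptyset$ and $T_1\cap T_2=\emptyset$;\\
{\em type 3:} $(S_1,S_2)$ is a bipartition of $G$, or $(T_1,T_2)$ is a bipartition of $H$.
\end{quote}
We define
$$\beta(B)=\sum_{v\in B}\min\{\deg_B(v),\deg(v)-\deg_B(v)\}$$
and let $\beta(G,H)$ be the minimum of $\beta(B)$ over all boxes ($\infty$ if there are none). This number is computed in the factors: $\deg_B(x,y)=\deg_{S_1}(x)\deg_{T_1}(y)$ for type 1, and for types 2 and 3 one adds $\deg_{S_2}(x)\deg_{T_2}(y)$.

\begin{theorem}\label{formula}
If $k\geq1$ and $\delta(G),\delta(H)\geq10^4k$, then
$$\lambda_k(G\times H)=\min\{\xi_k(G\times H),\beta(G,H)\}\,.$$
\end{theorem}

No regularity is assumed. The theorem becomes false if $10^4k$ is replaced by $k/5$ (Remark \ref{sharp}). In Section \ref{size} we deduce it from the following structure theorem, which is proved in Section \ref{structure}.

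\begin{theorem}\label{types}
If $k\geq1$ and $\delta(G),\delta(H)\geq10^4k$, then every minimum $k$-restricted edge-cut of $G\times H$ has a side $F$ such that $|F|=k$, or the symmetric difference $F\triangle B$ is an independent set for some box $B$.
\end{theorem}

For regular factors we can also treat small degrees. Let
$$\theta_k(G,H)=\begin{cases}|E(H)|\,\lambda_k(\wt G)&\text{if $H$ is bipartite,}\\ 2|E(H)|\,\lambda_k(G)&\text{otherwise.}\end{cases}$$
The formula of \cite{sp}, stated there in terms of the bipartite edge frustration, can be written as $\lambda_1(\Gamma)=\min\{\xi_1(\Gamma),\theta_1(G,H),\theta_1(H,G)\}$. The next theorem is proved in Section \ref{size}.

\begin{theorem}\label{regular}
Let $G$ be $d$-regular and $H$ be $D$-regular, where $d,D\geq2$. Then
$$\lambda_2(G\times H)=\min\{2dD-2,\theta_2(G,H),\theta_2(H,G)\}\,.$$
Moreover, if $D\geq8kd$, then $\lambda_k(G\times H)=\min\{\xi_k(G\times H),\theta_k(H,G)\}$.
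\end{theorem}

For each $k$, Theorems \ref{formula} and \ref{regular} together cover all but finitely many pairs of degrees $d,D\geq2$. The formula of \cite{sp} does not extend in this direct way to irregular factors, even for $k=2$ (Remark \ref{needed}). We leave irregular factors of small minimum degree open, so the earlier results for special factors are not entirely contained in ours.

\section{The size of a minimum $k$-restricted edge cut}
\label{size}

Call a vertex set {\em $k$-separating} if both it and its complement contain a connected $k$-set. We start with two standard facts.

\begin{lemma}\label{basic}
In a connected graph the following hold.
\begin{itemize}
\item[(i)] $\lambda_k$ is the minimum of $\partial F$ over the $k$-separating sets $F$. The minimizers induce connected subgraphs, and they are the sides of the minimum $k$-restricted edge-cuts.
\item[(ii)] If the minimum degree is at least $2k$, then $\lambda_k\leq\xi_k$, and every minimizer with more than $k$ vertices on each side is satisfactory.
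\end{itemize}
\end{lemma}

\proof (i) Every component left by a $k$-restricted edge-cut is $k$-separating. Conversely, let $F$ be $k$-separating. Take a component $A$ of $F$ with $|A|\geq k$, and a component $A'$ of the complement of $A$ with $|A'|\geq k$. The complement of $A'$ is connected and contains $A$. So the edges leaving $A'$ form a $k$-restricted edge-cut, and they all leave $F$. If $F$ is a minimizer, the two cuts coincide, so $F$ is $A'$ or its complement.

(ii) The complement of a $k$-set induces a graph of minimum degree at least $k$, so $\lambda_k\leq\xi_k$. Let $F$ be a minimizer with $|F|>k$, and suppose that $v\in F$ has most of its neighbors outside $F$. Then $\partial(F-v)<\partial F$, so $F-v$ contains no connected $k$-set. Hence every vertex of $F-v$ has fewer than $k$ neighbors in $F$. Choose a connected $k$-set $A$ with $v\in A\subset F$. Removing the vertices of $F\setminus A$ one at a time decreases the boundary at each step. Thus $\xi_k<\lambda_k$, a contradiction. The same argument applies to the complement of $F$.
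\qed

\begin{lemma}\label{box}
Let $B$ be a box. Then $\deg_B(v)\geq\deg(v)/4$ for $v\in B$, and $\deg_B(v)\leq\deg(v)/2$ for $v\notin B$. If $\delta(\Gamma)\geq32k$, then $\lambda_k(\Gamma)\leq\beta(B)\leq\partial B$.
\end{lemma}

\proof For $v=(x,y)$ put $a_i=\deg_{S_i}(x)/\deg(x)$ and $b_i=\deg_{T_i}(y)/\deg(y)$. The proportion of neighbors of $v$ in $B$ is $a_1b_1$ for type 1, and $a_1b_1+a_2b_2$ otherwise. If $v\in B$, then $a_i,b_i\geq1/2$ for some $i$. If $v\notin B$, then $\min\{a_i,b_i\}\leq1/2$ for both $i$, which settles types 1 and 3. For type 2 we have $a_1+a_2\leq1$ and $b_1+b_2\leq1$, so the claim is clear if $a_1,a_2\leq1/2$ or $b_1,b_2\leq1/2$. Otherwise we may assume $a_1,b_2\leq1/2$, and then
$$a_1b_1+a_2b_2\leq a_1(1-b_2)+(1-a_1)b_2\leq1/2\,.$$

Clearly $\beta(B)\leq\partial B$. Let $B^\circ=\{v\in B\,|\,\deg_B(v)\geq\deg(v)/2\}$. Then
\begin{equation}\label{round}
\partial B^\circ\leq\sum_{v\in B^\circ}(\deg(v)-\deg_B(v))+\sum_{v\in B\setminus B^\circ}\deg_B(v)=\beta(B)\,,
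\end{equation}
with strict inequality if $B\setminus B^\circ$ spans an edge. By the first part, the complement of $B$ contains a connected $k$-set. So we are done if $B^\circ$ contains one too.

Suppose that it does not. Take $v\in B^\circ$, or any $v\in B$ if $B^\circ=\emptyset$. Then $v$ has at least $\deg(v)/4\geq8k$ neighbors in $B\setminus B^\circ$. Let $\Sigma$ be the sum of their degrees. We have $\beta(B)\geq\Sigma/4$ and $\deg(v)\leq\Sigma/8$, and the $k-1$ smallest of these degrees sum to at most $\Sigma/8$. Therefore $\lambda_k(\Gamma)\leq\xi_k(\Gamma)\leq\Sigma/4\leq\beta(B)$.
\qed

\noindent{\bf Proof of Theorem \ref{formula}.}
The two lemmas give the upper bound. For the lower bound take $F$ as in Theorem \ref{types}. If $|F|=k$, then $\partial F\geq\xi_k(\Gamma)$. Otherwise $F\triangle B$ is independent, so
$$\partial F=\partial B+\sum_{v\in B\setminus F}(2\deg_B(v)-\deg(v))+\sum_{v\in F\setminus B}(\deg(v)-2\deg_B(v))\,.$$
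The first two terms add up to at least $\beta(B)$, and the third is nonnegative by Lemma \ref{box}.
\qed

\begin{remark}\label{needed}
There are graphs of arbitrarily large minimum degree with
$$\lambda_2(G\times H)<\min\{\xi_2(G\times H),\theta_2(G,H),\theta_2(H,G)\}\,.$$
\end{remark}

\proof Obtain $G$ from $K_{n,9n}$, and $H$ from $K_{3n,3n}$, by attaching a very large clique with one edge. The bipartitions of the two complete bipartite graphs give a $2$-separating box $B$ of type 2 with $\partial B\leq18n^2+1$. But $\xi_2(\Gamma)\geq30n^2-2$, and both values of $\theta_2$ grow with the cliques.
\qed

\begin{remark}\label{sharp}
For all large $n$ there is a graph $G$ with $\delta(G)=n+1$ such that
$$\lambda_{5n}(G\times G)<\min\{\xi_{5n}(G\times G),\beta(G,G)\}\,.$$
\end{remark}

\proof Take disjoint cliques $K$ and $K'$ of orders $n$ and $2n$. Add two adjacent vertices $z,z'$, both joined to all of $K$ and to a fixed set $N$ of $n-2$ vertices of $K'$. Let $P=K\cup\{z,z'\}$. Then $B=P\times P$ is a box and $\beta(B)\leq\partial B\leq(4+o(1))n^3$. The set $B^\circ$ contains $K\times K$ and misses the adjacent vertices $(z,z)$ and $(z',z')$. So $\lambda_{5n}<\beta(B)$ by \eqref{round}. Since $\xi_{5n}\geq(5-o(1))n^3$, it suffices to show that $\beta(S*T)\geq(8-o(1))n^3$ for every other box.

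Suppose that $S$ contains some, but not all, of $L\times\{1,2\}$, where $L\in\{K,K'\}$. A vertex of $L$ has at most two neighbors outside $L$, and $S$ is satisfactory, so $|S_i\cap L|=|L|/2+O(1)$ for $i=1,2$. Likewise $T_1$ contains $\Omega(n)$ vertices. Each of the $\Omega(n^2)$ vertices of $(S_1\cap L)\times T_1$ has between $1/4$ and $1/2+o(1)$ of its neighbors in $S*T$. Hence $\beta(S*T)=\Omega(n^4)$.

If neither $S$ nor $T$ splits a clique in this way, then $z$ and $z'$ lie on the side of $K$. Up to symmetry, the box is $P\times P'$ or $K'\times P'$ with $P'\in\{K',V(G)\}$. The vertices of $\{z,z'\}\times K'$, respectively of $N\times K'$, contribute at least $(8-o(1))n^3$.
\qed

The last count for $k=2$ in the next proof uses the complete bipartite subgraphs $K(x,y)$ of \v Spacapan \cite{sp}. \\

\noindent{\bf Proof of Theorem \ref{regular}.}
If $A$ is $k$-separating in $H$, then $V(G)\times A$ is $k$-separating in $\Gamma$ and has boundary $2|E(G)|\partial A$. If $(S_1,S_2)$ is a bipartition of $G$ and $T$ is $k$-separating in $\wt H$, then $S*T$ is $k$-separating and has boundary $|E(G)|\partial T$. With symmetry and Lemma \ref{basic} this gives the upper bounds, since $\xi_2(\Gamma)=2dD-2$.

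Suppose that $c=\lambda_k(\Gamma)$ is smaller than claimed. Let $F$ be a minimizer of smallest cardinality. It is satisfactory, because $c<\xi_k(\Gamma)$. Color $F$ black and the rest white, and call an edge with ends of different colors a {\em cut edge}.

A vertex set of a factor is {\em flat} if it splits no neighborhood. So the flat sets are the empty set, the whole set and, in a bipartite factor, the two partite sets. Put $F_x=\{y\,|\,(x,y)\in F\}$ and $F^y=\{x\,|\,(x,y)\in F\}$, and let
$$U=\{x\in V(G)\,|\,F_x\text{ is not flat}\}\,,\qquad W=\{y\in V(H)\,|\,F^y\text{ is not flat}\}\,.$$

{\em The case $k=2$.} A black vertex has more than half of its neighbors black, for otherwise we could remove it from $F$. So the color of a vertex is determined by its number of black neighbors.

We claim that $|W|\geq D+1$. If $W=\emptyset$, then $F$ has one of the two forms in the first paragraph, and $c\geq\theta_2(H,G)$. If $W=\{y\}$, take $a\in F^y$ and $b\notin F^y$ with a common neighbor. Since $F^v$ is flat for all $v\in N(y)$, the vertices $(a,y)$ and $(b,y)$ have equally many black neighbors, a contradiction.

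Now let $2\leq w=|W|\leq D$, and let $\gamma(yv)$ be the number of cut edges over $yv\in E(H)$. Call $y\in W$ {\em simple} if $F^y$ differs from a flat set in just one vertex. We use three estimates.
\begin{itemize}
\item[(a)] If $y\in W$ is not simple and $v\notin W$, then $\gamma(yv)\geq2d$. Indeed, $\gamma(yv)=d\,|F^y\triangle K|$ for the flat set $K=\{x\,|\,N(x)\subseteq F^v\}$.
\item[(b)] If $y$ is simple, then $\gamma(yv)\geq d$. Indeed, for each neighbor $x$ of the exceptional vertex, $(x,v)$ has neighbors of both colors in $V(G)\times\{y\}$.
\item[(c)] If $y$ and $v$ are simple, then $\gamma(yv)\geq2d-2$. The edges over $yv$ form a copy of $\wt G$. Its coloring arises, by switching two vertices on opposite sides, from a coloring in which each component has all or none of its edges cut. If no edge was cut, then at least $2d-2$ are now. A fully cut component keeps at least $(d-1)^2+1$ cut edges if it contains an edge joining the two vertices, and at least $d(d-1)$ otherwise. Both numbers are at least $2d-2$.
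\end{itemize}
If there are two simple vertices, then (b) and (c) give $c\geq2dD-2$. Otherwise we use that every vertex of $W$ has at least $D-w+1$ neighbors outside $W$. With one simple vertex we get $c\geq dD+2d(w-1)(D-w+1)\geq2dD$, and with none we get $c\geq2dw(D-w+1)\geq2dD$. This proves the claim. By symmetry, $|U|\geq d+1$.

Let $K(x,y)$ be the complete bipartite graph between $\{x\}\times N(y)$ and $N(x)\times\{y\}$. Every edge of $\Gamma$ lies in exactly two of these graphs. The graph $K(x,y)$ has at least $d$ cut edges if $F_x$ splits $N(y)$, at least $D$ if $F^y$ splits $N(x)$, and at least $d+D-2$ if both happen. A set $A\subseteq V(G)$ cannot split exactly one neighborhood, because $\sum_x\deg_A(x)=d|A|$ is divisible by $d$. The same holds in $H$. Therefore
$$2c\geq2|U|(d-1)+2|W|(D-1)\geq2d^2+2D^2-4\geq4dD-4\,,$$
a contradiction.

{\em The case $D\geq8kd$.} There is a cut edge over every edge of $H$ that meets $W$. Since $c\leq kdD\leq D^2/8$, we get $|W|\leq D/4$. So at least a quarter of the neighbors of any vertex have its color and lie outside $V(G)\times W$. Hence there is a black star outside $V(G)\times W$ whose leaves have at least $D/4\geq k$ distinct second coordinates. By flatness, there is a black star with $k$ leaves over every edge of $G$. The same holds for white.

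If $G$ is bipartite, there are thus at least $\lambda_k(\wt H)$ cut edges over every edge $xx'$ of $G$. If it is not, then the flat sets of $G$ are $\emptyset$ and $V(G)$, so $F_x\cap F_{x'}$ and $F_x\cup F_{x'}$ are $k$-separating in $H$. Apply submodularity of $\partial$ to the subsets $(F_x,F_{x'})$ and $(F_{x'},F_x)$ of $V(\wt H)$. It shows that there are at least $\partial(F_x\cap F_{x'})+\partial(F_x\cup F_{x'})\geq2\lambda_k(H)$ cut edges over $xx'$. In both cases $c\geq\theta_k(H,G)$, a contradiction.
\qed

\section{The structure of a minimum $k$-restricted edge cut}
\label{structure}

From the previous section we use only Lemmas \ref{basic} and \ref{box}. Let $\eps=10^{-4}$ and $\delta(G),\delta(H)\geq k/\eps$. Fix a minimum $k$-restricted edge-cut of $\Gamma$ with more than $k$ vertices on each side. Color one side $F$ black and the other white. Then $F$ is satisfactory and $c=\partial F\leq\xi_k(\Gamma)$.

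We first show that the cut lies over few edges of the factors. This reduces $F$ to a black and white matrix. We determine the matrix, and then recover $F$ from it.

For a vertex $x$ of a factor, let $p(x)$ be the $k$-th smallest of the degrees of its neighbors, counted with multiplicity. Put
$$M_G=\min_{x\in V(G)}\deg(x)p(x)\,,\quad M_H=\min_{y\in V(H)}\deg(y)p(y)\,,\quad\omega_G=\frac c{M_H}\,,\quad\omega_H=\frac c{M_G}\,.$$
We assume that $M_G\geq M_H$. For $xx'\in E(G)$ and $y\in V(H)$, a star with center $(x,y)$ and $k-1$ leaves in $\{x'\}\times N(y)$ shows that
\begin{equation}\label{star}
c\leq\deg(x)\deg(y)+(k-1)\deg(x')p(y)\,.
\end{equation}
Call $x\in V(G)$ {\em heavy} if $\omega_G\leq\eps\deg(x)$, and {\em light} otherwise. In $H$ use $\omega_H$ instead. If $y$ attains $M_H$, then $\deg(y),p(y)\leq\eps M_H/k$, so by \eqref{star} one of $x,x'$ is heavy. By symmetry, {\em the light vertices form an independent set in each factor}.

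Choosing $x'$ with $\deg(x')=p(x)$, and applying \eqref{star} to $xx'$ and to $x'x$, we get for all $x,y$
\begin{equation}\label{pair}
c\leq k\min\{\deg(x)\deg(y)+p(x)p(y),\ p(x)\deg(y)+\deg(x)p(y)\}\,.
\end{equation}
Let $x,y$ attain $M_G,M_H$. Write the pairs $\deg(x),p(x)$ and $\deg(y),p(y)$ as $a\leq a'$ and $b\leq b'$. Then
$$c\leq k(ab'+a'b)\leq\eps(\sqrt{M_G}\,M_H+M_G\sqrt{M_H})\leq2\eps M_G\sqrt{M_H}\,,$$
and hence
\begin{equation}\label{omega}
\omega_G\,\omega_H\leq4\eps^2M_G\,,\qquad\omega_H^2\leq4\eps^2M_H\,.
\end{equation}

\begin{lemma}\label{cover}
There are $R\subseteq E(G)$ and $Q\subseteq E(H)$ with $|R|\leq63\omega_G$ and $|Q|\leq63\omega_H$, such that every cut edge lies over an edge of $R$ or of $Q$. Moreover, each vertex of $H$ has either all, or at most a quarter, of its edges in $Q$.
\end{lemma}

\proof The {\em load} $\ell(e)$ of $e\in E(G)$ is the number of cut edges over $e$, divided by $M_H$. The loads sum to $\omega_G$. A vertex is {\em loaded} if the average load of its edges is at least $1/28$. The degrees of the loaded vertices sum to at most $56\omega_G$. Let $R$ consist of the edges with load at least $1/7$ or with a loaded end. Then $|R|\leq63\omega_G$. Define loads in $H$, and $Q$, symmetrically.

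The loaded vertices of $G$ are light, and there are at most $\omega_G$ of them. So a light vertex has no loaded neighbors, and at most an $\eps$-fraction of the neighbors of a heavy vertex are loaded. The same holds in $H$. The last assertion of the lemma is clear for loaded vertices and for heavy ones. For unloaded light vertices it follows from Markov's inequality.

For random vertices $u,v$ of $\Gamma$, write $u\sim_\alpha v$ if their colors differ with probability at most $\alpha$. Let $y,y_1,y_2$ be a simple random walk from any vertex $y$ of $H$. The event $\deg(y_1)<p(y)$ has probability at most $\eps$, and every value of $(y_1,y_2)$ outside this event has probability at most $1/M_H$. Hence
\begin{equation}\label{walk}
(x,y_1)\sim_{\ell(xx')+\eps}(x',y_2)\qquad\text{for all adjacent }x,x'\,.
\end{equation}
The same holds with the factors exchanged. Put $\eta=1/28+\eps$.

Let $x$ and $y$ be unloaded. Take independent walks $x,x_1,x_2$ and $x,x_1',x_2'$ in $G$, and $y,y_1,y_2$ and $y,y_1'$ in $H$. Averaging \eqref{walk} over the edges at $x$ or at $y$ gives
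$$(x_1,y_1)\sim_\eta(x,y_2)\sim_\eta(x_1',y_1)\sim_\eta(x_2',y)\sim_\eta(x_1',y_1')\,.$$
The ends of this chain are independent random neighbors of $(x,y)$. Let $\alpha$ be the proportion of neighbors of $(x,y)$ of the opposite color. Since $F$ is satisfactory, $\alpha\leq2\alpha(1-\alpha)\leq4\eta$. Thus
\begin{equation}\label{two}
(x,y)\sim_{5\eta}(x,y_2)\quad\text{and}\quad(x,y)\sim_{5\eta}(x_2,y)\qquad\text{for unloaded }x,y\,.
\end{equation}

Now let $xx'\in E(G)\setminus R$ and $yy'\in E(H)\setminus Q$, so that all four ends are unloaded. Take independent walks $x',x_1,x_2$ and $y,y_1,y_2$. The vertex $y_1$ is loaded with probability at most $\eps$, so \eqref{walk} and \eqref{two} give
\begin{align*}
(x,y)&\sim_{5\eta}(x,y_2)\sim_{1/7+\eps}(x',y_1)\sim_{5\eta+\eps}(x_2,y_1)\\
&\sim_\eta(x_1,y)\sim_{1/7+\eps}(x_2,y')\sim_{5\eta}(x',y')\,.
\end{align*}
The subscripts sum to $6/7+19\eps<1$. Therefore $(x,y)$ and $(x',y')$ have the same color.
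\qed

We delete from $R$ every edge $e$ for which all cut edges over $e$ also lie over $Q$. The lemma remains true.

We now pass to $\wt G$ and $\wt H$, whose vertices inherit the values $p$ and the labels heavy and light. The {\em index} of a vertex is its $K_2$-coordinate, and $\sigma$ is the automorphism that changes the index. Vertices $x$ of $\wt G$ and $y$ of $\wt H$ with the same index determine a vertex $x*y$ of $\Gamma$. Its neighbors are the vertices $x'*y'$ with $x'\in N(x)$ and $y'\in N(y)$. So edges $e$ of $\wt G$ and $f$ of $\wt H$ determine an edge $e*f$ of $\Gamma$, and each edge of $\Gamma$ arises from exactly two pairs $(e,f)$.

Let $\wt R$ and $\wt Q$ be the preimages of $R$ and $Q$. A {\em piece} is a component of $\wt G-\wt R$ or of $\wt H-\wt Q$ with at least one edge. Let $X$ and $Y$ be the sets of pieces of $\wt G$ and of $\wt H$. Let $m_i$ and $n_j$ be the numbers of edges of $i\in X$ and $j\in Y$, and put $m(C)=\sum_{i\in C}m_i$ and $n(A)=\sum_{j\in A}n_j$.

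Every heavy vertex lies in a piece together with at least $3/4$ of its edges. Every piece $i\in X$ contains a heavy vertex $x$, and $|\wt R|\leq126\eps\deg(x)$. The neighbors of $x$ are pairwise nonadjacent, and counting their edges gives
\begin{equation}\label{big}
m_i\geq(\deg(x)-k-|\wt R|)\,p(x)-|\wt R|\geq M_G/2\,,\qquad\text{and likewise}\quad n_j\geq M_H/2\,.
\end{equation}

For $i\in X$ and $j\in Y$, the pairs with equal index form one component of $i\times j$, by Weichsel's theorem. So all vertices $x*y$ with $x\in i$ and $y\in j$ have the same color, by Lemma \ref{cover}. Let $\Phi\subseteq X\times Y$ be the set of pairs for which this color is black. We regard $\Phi$ as a matrix with {\em rows} $\Phi_i\subseteq Y$ and {\em columns} $\Phi^j\subseteq X$. Note that $\Phi_{\sigma i}=\sigma\Phi_i$. Both colors occur in this matrix, because it prescribes the colors of at least $9/16$ of the neighbors of each vertex of $\Gamma$, and $F$ is satisfactory.

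For $C\subseteq X$, let $\wh C$ consist of the heavy vertices in the pieces of $C$, and the light vertices with more than half of their neighbors among these. Put $\phi(C)=\partial\wh C$, and call this number the {\em cost} of $C$. As the light vertices are independent, $\wh C$ has the least boundary among all sets with the same heavy vertices. It follows that
$$\phi(C)=\phi(\sigma C)=\phi(X\setminus C)\leq|\wt R|\,,$$
and hence that $\wh C$ is satisfactory. It also follows that $\phi$ inherits the standard inequalities for $\partial$: both $\phi(C\cap C')+\phi(C\cup C')$ and $\phi(C\setminus C')+\phi(C'\setminus C)$ are at most $\phi(C)+\phi(C')$. Writing $C^-=C\setminus\sigma C$ and $C^+=C\cup\sigma C$, we get
\begin{equation}\label{sub}
\phi(C^-)\leq\phi(C)\,,\qquad\min\{\phi(C\cap\sigma C),\phi(C^+)\}\leq\phi(C)\,.
\end{equation}
Call $C$ {\em even} if $\sigma C=C$, {\em odd} if $C\cap\sigma C=\emptyset$, and {\em constant} if it is $\emptyset$ or $X$. An even set of cost $0$ is constant, since $G$ is connected. The same notation applies to subsets of $Y$. Finally, put
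$$L_1=\sum_{i\in X}m_i\phi(\Phi_i)\,,\qquad L_2=\sum_{j\in Y}n_j\phi(\Phi^j)\,,\qquad L=L_1+L_2\,,$$
and let $s^*=\max_j\phi(\Phi^j)$ and $\tau=6|\wt R||\wt Q|$.

\begin{lemma}\label{compare}
The following hold.
\begin{itemize}
\item[(i)] $L\leq2c$.
\item[(ii)] Let $C\subseteq X$ and $A\subseteq Y$ be nonempty, both even or both odd, and $(C,A)\neq(X,Y)$. Then $L\leq m(C^+)\phi(A)+n(A^+)\phi(C)+\tau$.
\item[(iii)] $\tau<m_i$ for all $i\in X$, and $\tau\leq n_js^*/20$ for all $j\in Y$.
\end{itemize}
\end{lemma}

\proof (i) For an edge $e$ of a piece $i\in X$, the edges $e*f$ form a copy of $\wt H$. Its black heavy vertices are those in the pieces of $\Phi_i$, so it has at least $\phi(\Phi_i)$ cut edges. Argue likewise for the edges $f$ of each piece $j\in Y$. By Lemma \ref{cover}, no pair $(e,f)$ is counted twice.

(ii) The set $B=\wh C*\wh A$ is a box of type 1 or 2, so $c\leq\partial B$ by Lemma \ref{box}. Every edge leaving $B$ has the form $e*f$, where $e$ meets $\wh C$, $f$ meets $\wh A$, and at least one of them leaves its set. In the even case it has two such representations. Every edge of $\wt G$ has a heavy end, so $\wh C$ spans at most $m(C)+|\wt R|$ edges, and similarly for $\wh A$. Thus the number of such pairs $(e,f)$ is at most
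$$(m(C)+|\wt R|)\phi(A)+(n(A)+|\wt Q|)\phi(C)+\phi(C)\phi(A)\leq m(C)\phi(A)+n(A)\phi(C)+\tau/2\,.$$
This bounds $2c$ in the even case and $c$ in the odd case. Now use (i).

(iii) By \eqref{omega} and \eqref{big}, $\tau\leq6\cdot126^2\cdot4\eps^2M_G<M_G/2\leq m_i$.

For the second inequality let $xx'\in\wt R$. Because of the deletions from $R$, some piece $j\in Y$ has an edge $yy'$ such that $x*y$ and $x'*y'$ have different colors. Let $S=\wh{\Phi^j}$. Call a light vertex of $\wt G$ {\em split} if at least a third of its edges join $S$ to its complement. If $x$ is not split, then $x*y$ is black exactly when $x\in S$. For heavy $x$ this is the definition of $\Phi$. For light $x$ it holds because at least $3/4$ of the neighbors of $y$ lie in $j$, so more than $\frac23\cdot\frac34=\frac12$ of the neighbors of $x*y$ have the stated color. The same applies to $x'$.

So $xx'$ leaves $S$ or has a split end. For each $j$ there are at most $3\phi(\Phi^j)$ such edges, and hence $|\wt R|\leq3|Y|s^*$. If $Q=\emptyset$, then $\tau=0$. Otherwise $|Y|\leq|\wt Q|+2\leq2|\wt Q|$, and by \eqref{omega} and \eqref{big}
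$$\tau\leq36|\wt Q|^2s^*\leq36\cdot126^2\cdot4\eps^2M_Hs^*\leq M_Hs^*/40\leq n_js^*/20\,.$$
\qed

\begin{lemma}\label{pattern}
After possibly exchanging the colors, $\Phi=(C\times A)\cup(\sigma C\times\sigma A)$, where $C$ and $A$ are both even, or both odd, or one of $\wh C,\wh A$ is a component of the double cover of a bipartite factor.
\end{lemma}

\proof If all rows have cost $0$, let $A$ be the set of pieces in one component of $\wt H$, and let $C=\{i\,|\,A\subseteq\Phi_i\}$. These sets are as required. The same works for columns. So assume that some row has positive cost and that $s^*>0$. By Lemma \ref{compare}(iii),
\begin{equation}\label{both}
L_1>\tau\quad\text{and}\quad L_2>\tau\,.
\end{equation}
To {\em test} a pair of sets means to apply Lemma \ref{compare}(ii) to it.

{\em Case 1: all rows are even.} Then all columns are even too. If no row is constant, test $(X,A)$ for a cheapest row $A$. This gives $L\leq L_1+\tau$, contrary to \eqref{both}. So some row is constant, and likewise some column. All constant rows and columns therefore have the same color, say white. Thus $\Phi\subseteq I\times J$, where $I$ and $J$ index the nonconstant rows and columns.

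Let $A$ be a cheapest nonconstant row and $C$ a cheapest nonconstant column, with costs $t,s\geq1$. Testing $(C,A)$ gives
\begin{equation}\label{slack}
\sum_{i\in X}m_i\bigl(\phi(\Phi_i)-t\,{\bf 1}_{C^+}(i)\bigr)+\sum_{j\in Y}n_j\bigl(\phi(\Phi^j)-s\,{\bf 1}_{A^+}(j)\bigr)\leq\tau\,,
\end{equation}
and all summands are nonnegative. By Lemma \ref{compare}(iii), the summands of the first sum vanish, so every nonconstant row has cost $t$. A column of cost $s^*$ shows that $s\geq\frac{19}{20}s^*$. So a column in $J\setminus A$ would contribute more than $\tau$, and hence $A=J$. Any nonconstant row could have been chosen as $A$, so $\Phi=I\times J$.

{\em Case 2: some row is not even.} Now let $I$ and $J$ index the rows and columns that are not even. For $i\in I$ the set $\Phi_i^-$ is a nonempty odd subset of $J$, and similarly for columns. Let $A$ and $C$ be cheapest nonempty odd subsets of $J$ and $I$, with costs $t$ and $s$. Testing $(C,A)$ again gives \eqref{slack}, and all summands are nonnegative by \eqref{sub}.

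As before, the summands of the first sum vanish. So $t>0$, the rows in $I$ have cost $t$, and the other rows have cost $0$ and are constant. From the second sum we get
\begin{equation}\label{gap}
s\geq\tfrac{19}{20}s^*\,,\qquad A^+=J\,,\qquad\phi(\Phi^j)\leq\tfrac1{20}s^*\quad\text{for }j\notin J\,.
\end{equation}
This holds for every choice of $A$. Suppose there were a choice $A'\neq A,\sigma A$. Then $A\setminus A'$ and $A'\setminus A$ would be nonempty proper subsets of $A$ and $A'$, and one of them would have cost at most $t$. It would be a choice violating $A^+=J$. Each $\Phi_i^-$ with $i\in I$ is a possible choice, so $\Phi_i\cap J\in\{A,\sigma A\}$ for $i\in I$. Hence $\Phi$ has the required form on $I\times J$, with the odd sets $\{i\in I\,|\,\Phi_i\cap J=A\}$ and $A$.

It remains to show that only one color occurs outside $I\times J$. Suppose that both do.

Assume first that no column is constant, and let $Z$ be a cheapest column. Then $Z\cap\sigma Z$ and $Z^+$ are nonconstant. Indeed, if $J\neq Y$, then $Z$ is even by \eqref{gap}, and if $J=Y$, then there are constant rows of both colors. Test the cheaper of these two sets together with $Y$. By \eqref{sub} we get $L\leq L_2+\tau$, contrary to \eqref{both}.

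So some column is constant, say white. Then the rows outside $I$ are white, and there is a black entry $(i,j)$ with $i\in I$ and $j\notin J$. Let $J'$ index the nonempty columns outside $J$, and let $Z\subseteq I$ be a cheapest of these columns. One of the sets $\Phi_i\cap\sigma\Phi_i$ and $\Phi_i^+$, call it $A'$, has cost at most $t$. It is even, and $j\in A'\subseteq J\cup J'\neq Y$. Testing $(Z,A')$ gives
$$L\leq m(I)t+n(J\cup J')\phi(Z)+\tau\leq L-n(J)(s-\phi(Z))+\tau\,.$$
But $s-\phi(Z)\geq\frac9{10}s^*$ by \eqref{gap}, which contradicts Lemma \ref{compare}(iii).
\qed

\noindent{\bf Proof of Theorem \ref{types}.}
We may assume that both sides of the cut have more than $k$ vertices. Take $C$ and $A$ from Lemma \ref{pattern}. Since both colors occur in $\Phi$, the set $B=\wh C*\wh A$ is a box. We show that $F\triangle B$ is independent.

The {\em class} of a piece of $\wt G$ records which of $C,\sigma C$ contain it. The class of a vertex records which of $\wh C,\sigma\wh C$ contain it. A vertex is {\em decided} if at least $3/4$ of its neighbors lie in pieces of its own class. Heavy vertices are decided. Use the same terms in $\wt H$.

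Whether $x*y\in B$ depends on the classes of $x$ and $y$ by the same rule by which the color of $(i,j)$ depends on the classes of $i$ and $j$. So if $x$ and $y$ are decided, then at least $9/16$ of the neighbors of $x*y$ are black when $x*y\in B$, and at least $9/16$ are white when $x*y\notin B$. As $F$ is satisfactory, $x*y\notin F\triangle B$.

Suppose that $\wt G$ has an undecided vertex $x$. It is light, so its neighbors are heavy. After replacing $x$ by $\sigma x$ if necessary, more than $\deg(x)/8$ of its edges join $\wh C$ to its complement. Since $\wh C$ is satisfactory, more than $\deg(x)/8$ of the neighbors of $x$ lie in $\wh C$. They are pairwise nonadjacent, and each has at least $3/4$ of its edges in a piece of $C$. Hence
$$\phi(C)\geq\frac{\deg(x)}8\,,\qquad m(C)\geq\Bigl(\frac{\deg(x)}8-k\Bigr)\frac34\,p(x)\geq\frac{\deg(x)p(x)}{12}\,.$$
If $\wt H$ also has an undecided vertex $y$, the analogous bounds hold for $\phi(A)$ and $n(A)$. Both costs are then positive, so $C$ and $A$ are both even or both odd. Thus the rows in $C$ equal $A$ and the columns in $A$ equal $C$. By Lemma \ref{compare}(i) and \eqref{pair},
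\begin{align*}
2c&\geq m(C)\phi(A)+n(A)\phi(C)\geq\frac{\deg(x)\deg(y)\,(p(x)+p(y))}{96}\\
&\geq\frac{k\,(p(x)\deg(y)+\deg(x)p(y))}{96\eps}\geq\frac c{96\eps}\,,
\end{align*}
which is impossible.

So all vertices of one of the two covers are decided. Then $F\triangle B$ projects into the set of light vertices of the other factor. That set is independent, and hence so is $F\triangle B$.
\qed

\end{document}
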